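\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\BCay}{BCay}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Alt}{\mathrm A}
\newcommand{\Sy}{\mathrm S}
\newcommand{\Ma}{\mathrm M}
\newcommand{\Z}{\mathbb Z}
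\newcommand{\normal}{\trianglelefteq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Normal edge-transitive graphs over arbitrary groups]{Normal edge-transitive Cayley and bi-Cayley graphs over arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a connected normal edge-transitive Cayley or bi-Cayley graph
over a finite group $R$, and let $H$ be the local action of the normalizer of
$R$. Praeger asked in 1999 what $H$ says about $\Aut(\Gamma)$. We give two
answers that hold for every $R$. If $H$ contains a doubly transitive
nonabelian simple group other than $\PSL_n(2)$, $\PSL_n(3)$ and five groups of
degree at most $21$, then $R$ is normal in $\Aut(\Gamma)$. If the valency is
an odd prime $p$, then $R$ is normal unless it has a composition factor of
order $p$, or it has a chief factor $\PSL_n(q)^j$ with $q\le3$ and $j\ge2$, or
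$\Gamma$ covers one of an explicit list of graphs. Each of these three
obstructions occurs. In particular, in prime valency $R$ is characteristic in
$\Aut(\Gamma)$ whenever it is a direct product of nonabelian simple groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Groups and graphs are finite, apart from the amalgamated products and trees in
Section~\ref{sec:examples}, and graphs are simple and undirected. Let
$R\le\Aut(\Gamma)$ be semiregular on the vertices of a graph $\Gamma$. Then
$\Gamma$ is a \emph{Cayley graph} over $R$ if $R$ has one orbit, and a
\emph{bi-Cayley graph} over $R$ if it has two. In either case $\Gamma$ is
\emph{normal} if $R\normal\Aut(\Gamma)$, and \emph{normal edge-transitive} if
$N_{\Aut(\Gamma)}(R)$ is transitive on edges. We write $H$ for the permutation
group induced on the neighbours of a vertex by its stabilizer in
$N_{\Aut(\Gamma)}(R)$. For $\Gamma=\Cay(R,S)$, this is the group
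$\Aut(R,S)=\{\alpha\in\Aut(R)\mid S^\alpha=S\}$ acting on $S$.

Normal edge-transitive Cayley graphs were introduced by Praeger
\cite{Praeger}, who showed that each of them has a quotient over a
characteristically simple group. Her Question~4 asks what can be read off
from $\Aut(R,S)$ about the whole automorphism group, and by how much that
group can exceed the normalizer.

Work on this question has concerned particular families of groups, such as
the Frobenius groups in \cite{CP}, and above all the nonabelian simple groups.
For connected normal edge-transitive Cayley graphs over a nonabelian simple
group, normality was proved by Praeger \cite{Praeger} in valency three, and
by Zhang, Feng, Yin and Zhou \cite{ZFYZ} in every prime valency. Lu and Wang
\cite{LW} obtained the corresponding theorem for bi-Cayley graphs, and showed
that the simple group is even characteristic. For a proper direct power of a
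nonabelian simple group, Deng, Li and Yu \cite{DLY} described the
arc-transitive Cayley graphs of prime valency and proved normality in the
cubic case. Li \cite{Li} characterized the automorphism groups of the
$2$-arc-transitive graphs of twisted wreath type, which are Cayley graphs over
such powers.

Here $R$ is an arbitrary finite group. Our first result applies in every
valency, and shows that $H$ alone can force normality.

\begin{theorem}\label{thm:two}
Let $\Gamma$ be a connected normal edge-transitive Cayley or bi-Cayley graph
of valency $d$ over a finite group $R$. Suppose that $H$ contains a doubly
transitive nonabelian simple group $T$. Then $\Gamma$ is normal, except
possibly when
\begin{enumerate}[\rm (1)]
\item $T=\PSL_n(q)$ and $d=(q^n-1)/(q-1)$, where $n\ge3$ and $q\le3$, or
$(n,q)=(3,4)$; or
\item $(T,d)$ is $(\PSL_2(5),6)$, $(\PSL_2(7),8)$, $(\PSL_2(11),12)$ or
$(\Alt_7,15)$.
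\end{enumerate}
\end{theorem}

We call the permutation groups in (1) and (2) \emph{exceptional}. The theorem
is close to best possible. There are connected non-normal Cayley graphs for
which $H$ contains $\PSL_n(2)$, any group in (2), or any prescribed doubly
transitive group whose socle is not a doubly transitive nonabelian simple
group. We have not decided whether $\PSL_n(3)$ and $\PSL_3(4)$ are genuine
exceptions.

In prime valency $H$ may be solvable, and then the structure of $R$ matters.
Our second result identifies the obstructions to normality. Here $\Gamma_C$
denotes the quotient of $\Gamma$ by the orbits of $C$, and $\Sigma\times K_2$
is the standard double cover of $\Sigma$.

\begin{theorem}\label{thm:prime}
Let $\Gamma$ be a connected normal edge-transitive Cayley or bi-Cayley graph
of odd prime valency $p$ over a finite group $R$. If $\Gamma$ is not normal,
then one of the following holds.
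\begin{enumerate}[\rm (1)]
\item $H$ is solvable, and $R$ has a composition factor of order $p$.
\item $\soc(H)=\PSL_n(q)$ with $n\ge3$, $q\le3$ and $p=(q^n-1)/(q-1)$, and
$R$ has a chief factor $\PSL_n(q)^j$ with $j\ge2$.
\item There are subgroups $C\normal R^+\le R$ with $|R:R^+|\le2$ such that
$\Gamma$ is a cover of $\Gamma_C$, and either
\begin{enumerate}[\rm (a)]
\item $p=3$, $R^+/C\cong\Z_7$ and $\Gamma_C$ is the Heawood graph; or
\item $p=5$, $R^+/C\cong\Z_{11}$ and $\Gamma_C$ is the incidence graph of the
$2$-$(11,5,2)$ design; or
\item $p=2^f-1\ge7$, $R^+/C\cong\Z_2^f$ and $\Gamma_C$ is $K_{p+1}$ or
$K_{p+1}\times K_2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Each of (1), (2) and (3) holds for some graph for which the other two fail.
The first part of the next corollary contains the normality theorems of
\cite{Praeger,ZFYZ,LW}, and covers all the nonabelian groups to which
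Praeger's reduction leads.

\begin{corollary}\label{cor:main}
Let $\Gamma$ be a connected normal edge-transitive Cayley or bi-Cayley graph
of prime valency $p$ over $R$.
\begin{enumerate}[\rm (1)]
\item If $R$ is a direct product of nonabelian simple groups, then $R$ is
characteristic in $\Aut(\Gamma)$.
\item If $p\ge7$ is not a Mersenne prime and does not divide $|R|$, then
$\Gamma$ is normal.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:two} is local. The orbits of $R$ colour the
edges, and we compare the permutations of the colours that an automorphism
induces at adjacent vertices, in the manner of Burger and Mozes \cite{BM}.
Vertex kernels are removed by arguments of Thompson--Wielandt type (see
\cite{vB}) and a reduction to the weak $(B,N)$-pairs of \cite{DS}. For
Theorem~\ref{thm:prime} we pass to a minimal overgroup of the normalizer. The
use there of Gasch\"utz's theorem, Kazarin's theorem and exact factorizations
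follows \cite{LW}. Both proofs depend on the classification of finite simple
groups.

Section~\ref{sec:local} sets up the colouring, and Section~\ref{sec:group}
contains the group theory. The two theorems are proved in
Sections~\ref{sec:two} and~\ref{sec:prime}. Consequences are drawn in
Section~\ref{sec:consequences}, and the non-normal examples are constructed in
Section~\ref{sec:examples}.

\section{Locally transitive graphs}\label{sec:local}

For $X\le\Aut(\Gamma)$ and a vertex $v$, let $\Gamma(v)$ be the neighbourhood
of $v$, let $X_v$ be its stabilizer, and put $X_{uw}=X_u\cap X_w$. If $\Gamma$
is connected and bipartite, $X^+$ is the subgroup of $X$ preserving both
parts. We begin with some standard facts.

\begin{lemma}\label{lem:basic}
Let $\Gamma$ be a connected bipartite graph with an edge $\{u,w\}$, and let
$X\le\Aut(\Gamma)^+$ be edge-transitive.
\begin{enumerate}[\rm (1)]
\item We have $X=\langle X_u,X_w\rangle$. If $Y_1\le X_u$ and $Y_2\le X_w$ are
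transitive on $\Gamma(u)$ and $\Gamma(w)$, respectively, then
$\langle Y_1,Y_2\rangle$ is edge-transitive and normalizes no nontrivial
subgroup of $X_{uw}$.
\item Every composition factor of $X_{uw}$ is a section of the group induced
by $X_{uw}$ on $\Gamma(u)$ or on $\Gamma(w)$. In particular, if $\Gamma$ has
prime valency $p$, then all prime divisors of $|X_{uw}|$ are less than $p$.
\item If $\Gamma$ has prime valency and $C\normal X$ is intransitive on both
parts, then $\Gamma$ is a cover of $\Gamma_C$, and $X/C$ acts faithfully on
$\Gamma_C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from connectedness; compare \cite[Lemma~2.1]{LW}. For (2),
list the vertices as $u,w,\ldots$ so that each later vertex is adjacent to an
earlier one, and fix their neighbourhoods pointwise in turn. This gives a
subnormal series of $X_{uw}$ whose factors embed in point stabilizers of the
local actions. Part (3) is a case of \cite[Lemma~5.1]{GLP}.
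\end{proof}

Both theorems will be reduced to the following situation.

\begin{hypothesis}\label{hyp}
$\Gamma$ is a connected bipartite graph of valency $d\ge3$, and
$R\le X\le\Aut(\Gamma)^+$. The group $R$ is regular on both parts, and
$N=N_X(R)$ is edge-transitive.
\end{hypothesis}

Assume this, and let $\Delta$ be the set of $R$-orbits on edges, which we call
\emph{colours}. Each vertex $v$ lies on exactly one edge of each colour $j$;
denote its other end by $v\cdot j$. For $g\in X$, define
$\sigma(g,v)\in\Sym(\Delta)$ by
\[
(v\cdot j)^g=v^g\cdot j^{\sigma(g,v)}.
\]
The restriction of $\sigma(\,\cdot\,,v)$ to $X_v$ is a homomorphism $\pi_v$,
with kernel $K_v$ and image $L(v)$, say. Since $X=X_vR$, we have
$\sigma(g,v)\in L(v)$ for all $g\in X$.

An automorphism fixing a vertex and all colours is trivial. Hence $R$ is the
group of all colour-preserving elements of $X$, and $N$ is the group of all
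elements of $X$ that permute the colours. We put $H=N/R\le\Sym(\Delta)$. For
every $v$, the map $\pi_v$ restricts to an isomorphism $N_v\to H$. Fix an edge
$\{u,w\}$ of colour $i$. Then $\pi_u$ and $\pi_w$ agree on $N_{uw}$ and map it
onto the stabilizer $H_i$.

\begin{lemma}\label{lem:criterion}
Assume Hypothesis~\ref{hyp}. If $\pi_u$ and $\pi_w$ agree on $X_{uw}$, then
$X=N$.
\end{lemma}
\begin{proof}
By conjugation in $N$, the same holds at every edge $\{x,y\}$. Given $g\in X$,
choose $n\in N$ with $gn\in X_{xy}$. Since $\sigma(n,v)$ does not depend on
$v$, we get $\sigma(g,x)=\sigma(g,y)$. By connectedness $g$ permutes the
colours.
\end{proof}

\begin{lemma}\label{lem:unique}
Assume Hypothesis~\ref{hyp} with $X=N$, and suppose that no nontrivial
automorphism of $H$ centralizes $H_i$. Then $R$ is the only normal subgroup of
$X$ that is regular on both parts.
\end{lemma}
\begin{proof}
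Let $R'$ be such a subgroup, and let $\rho,\rho':X\to X_u$ be the retractions
with kernels $R$ and $R'$. Both restrict to isomorphisms $X_w\to X_u$ that are
the identity on $X_{uw}$. By assumption they agree on $X_w$, and so they agree
on $\langle X_u,X_w\rangle=X$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $\Gamma$ be a connected normal edge-transitive Cayley or bi-Cayley graph
over $R$ of valency at least three, with $H$ primitive. Put $A=\Aut(\Gamma)$.
\begin{enumerate}[\rm (1)]
\item If $\Gamma$ is bipartite, then $N_A(R^+)=N_A(R)$, and the triple
$(\Gamma,R^+,A^+)$ satisfies Hypothesis~\ref{hyp} with the same group $H$.
\item Otherwise $\Gamma=\Cay(R,S)$ for a set $S$ of involutions, and
$(\Gamma\times K_2,R,A)$ satisfies Hypothesis~\ref{hyp} with the same group
$H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $R$ has two orbits. Some edge joins them, and the normalizer
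permutes them, so every edge joins them. Thus $R=R^+$, and (1) holds.

Let $\Gamma=\Cay(R,S)$. The sets $\{s,s^{-1}\}$ are blocks for $H$, so $S$
consists of involutions. If $\Gamma$ is not bipartite, then $\Gamma\times K_2$
is connected, and (2) follows. If $\Gamma$ is bipartite, then $R^+$ is regular
on both parts and has the same orbits on edges as $R$. The group $N_A(R^+)$
permutes these orbits with kernel $R$, so it normalizes $R$. The reverse
inclusion is clear.
\end{proof}

\section{Group-theoretic lemmas}\label{sec:group}

Call a group \emph{one-headed} if it has a unique maximal normal subgroup and
the corresponding quotient is nonabelian. The next lemma goes back to Wielandt
\cite{Wielandt}.

\begin{lemma}\label{lem:head}
Let $G$ be a finite group.
\begin{enumerate}[\rm (1)]
\item Let $\pi$ be a homomorphism defined on $G$, and let $F\normal\pi(G)$ be
nonabelian simple. Among the subnormal subgroups of $G$ whose images contain
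$F$ there is a smallest one, $C$. It is one-headed and normal in $G$, and
$\pi(C)=F$.
\item If $D$ is a one-headed subnormal subgroup of $G$, and $K\normal G$ does
not contain $D$, then $K$ normalizes $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that a subgroup covers $F$ if its image contains $F$. We show by induction
on $|G|$ that if two subnormal subgroups $Y_1,Y_2$ cover a perfect group $F$,
then so does $Y_1\cap Y_2$. We may assume that $Y_k\le G_k$ with $G_k$ a
proper normal subgroup of $G$. Then $[G_1,G_2]$ covers $F$, and hence so does
$G_1\cap G_2$. Induction in $G_1$ shows that $Y_1\cap G_2$ covers $F$, and
induction in $G_2$ shows that $Y_1\cap Y_2$ does. Thus $C$ exists, and it is
normal by uniqueness. Minimality gives $\pi(C)=F$, and shows that every proper
normal subgroup of $C$ lies in $\ker\pi$.

For (2), let $D_0$ be the maximal normal subgroup of $D$. Since
$D\cap K\le D_0$, the map $D\to D/D_0$ extends to $DK$ with $K$ in its kernel.
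No proper subnormal subgroup of $D$ covers $D/D_0$, so $D\normal DK$ by (1).
\end{proof}

\begin{lemma}\label{lem:list}
Let $T\le\Sym(\Delta)$ be a doubly transitive nonabelian simple group of
degree $d$ that is not exceptional. Let $i\in\Delta$ and
$T\le L\le\Sym(\Delta)$.
\begin{enumerate}[\rm (1)]
\item $T_i$ has trivial centralizer in $\Sym(\Delta\setminus\{i\})$.
\item The action of $T_i$ on $\Delta\setminus\{i\}$ does not extend to an
action of $T$.
\item $L$ is of one of the following two types.
\begin{itemize}
\item[\rm (S)] $L_i$ is almost simple, and its socle is transitive on
$\Delta\setminus\{i\}$.
\item[\rm (P)] $T\normal L$, the group $T$ is $\PSL_n(q)$, $\PSU_3(q)$,
$\mathrm{Sz}(q)$ or ${}^2\mathrm G_2(q)$ in its natural action, and
$F^*(L_i)=O_r(T_i)$, where $r$ is the prime dividing $q$.
\end{itemize}
\item If $T$ is not normal in $L$, then every subgroup of index $d-1$ in $L_i$
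is the stabilizer of a second point.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the list of doubly transitive groups \cite[Section~7.7]{DM}, and
\cite{Atlas} for individual groups. Apart from the groups named in (P), the
group $T$ is $\Alt_d$ with $d\ge6$, $\Sp_{2m}(2)$ with $m\ge3$, $\PSL_2(11)$
of degree $11$, a Mathieu group, $\mathrm{HS}$ or $\mathrm{Co}_3$. In these
cases the normalizer of $T$ and its subgroups containing $T$ have almost
simple point stabilizers, and $T_i$ is primitive on $\Delta\setminus\{i\}$.
For the groups in (P) that are not exceptional, a two-point stabilizer fixes
no third point. This gives (1) in all cases, and (3) when $T\normal L$.

If $T$ is not normal in $L$, then by \cite{LPS87} either $L\ge\Alt_d$ with
$d\ge8$, or $(T,L,d)$ is one of
\[
(\PSL_2(11),\Ma_{11},11),\quad(\Ma_{11},\Ma_{12},12),\quad
(\PSL_2(23),\Ma_{24},24),\quad(\PSU_3(3),\Sp_6(2),28).
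\]
So $L_i$ is $\Alt_{d-1}$, $\Sy_{d-1}$, $\Ma_{10}$, $\Ma_{11}$, $\Ma_{23}$ or
$\mathrm O_6^-(2)$. Then $L$ has type (S), and $L_i$ has one class of
subgroups of index $d-1$. This proves (3) and (4).

If (2) fails, then $T$ has a subgroup of index $d-1$, so $d$ is not the
minimal degree of $T$. Thus $(T,d)$ is $(\PSL_2(9),10)$, $(\PSU_3(5),126)$,
$(\mathrm{HS},176)$, $(\Sp_{2m}(2),2^{m-1}(2^m+1))$ or $(\Ma_{11},12)$. The
first three groups have no subgroup of index $d-1$. In the fourth case $d-1$
is odd, while a proper subgroup of odd index lies in a parabolic subgroup and
has index at least $2^{2m}-1>d$. In the last case a two-point stabilizer
$T_{ij}\cong\Alt_5$ would lie in $\Ma_{10}'\cong\Alt_6$. As $T_{ij}$ has an
orbit of length $10$ on $\Delta$, so would this $\Alt_6$. It would then fix
$i$ and $j$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $H\le\Sym(\Delta)$ either contain a group $T$ as in Lemma~\ref{lem:list},
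or be a nonsolvable transitive group of prime degree. Then no nontrivial
automorphism of $H$ centralizes $H_i$.
\end{lemma}
\begin{proof}
Let $\alpha\in\Aut(H)$ centralize $H_i$. In the first case $\alpha$ is induced
by a permutation fixing $i$, and Lemma~\ref{lem:list}(1) applies. In the
second case $H$ is almost simple, and the centralizer of $\alpha$ in
$\soc(H)$ has index $1$ or a prime. By Kazarin's theorem \cite{Ka90}, an
element whose conjugacy class has prime power size lies in a solvable normal
subgroup. Hence $\alpha$ centralizes $\soc(H)$, and $\alpha=1$.
\end{proof}

We need the following case of the theorem of Delgado and Stellmacher
\cite[Theorem~A]{DS}. Let $P_1,P_2$ be finite subgroups of some group, such
that no nontrivial subgroup of $B=P_1\cap P_2$ is normal in both. Suppose, for
$k=1,2$ and a prime $r$, that $C_{P_k}(O_r(P_k))\le O_r(P_k)$, that
$P_k/O_r(P_k)$ is a nonabelian simple group of Lie type of rank one in
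characteristic $r$, and that $B$ is a Sylow $r$-normalizer in $P_k$. Then
$(P_1,P_2,B)$ is isomorphic to the amalgam of the two maximal parabolic
subgroups over a Borel subgroup in an almost simple group of Lie type of rank
two in characteristic $r$. (Each of the other amalgams in \cite{DS} has a
solvable member.)

\begin{lemma}\label{lem:rankone}
Let $\Sigma$ be a connected bipartite graph with an edge $\{u,w\}$, and let
$T$ be a nonabelian simple group of Lie type of rank one in characteristic
$r$. For $v\in\{u,w\}$, let $Y_v,Q_v\le\Aut(\Sigma)_v$. Suppose that
$Y_v\cong T$ acts on $\Sigma(v)$ in its natural doubly transitive action, and
that $Q_v$ is an $r$-group normalized by $Y_v$ and trivial on $\Sigma(v)$. If
the edge has the same stabilizer $J$ in $Y_u$ and $Y_w$, and
$Q_uO_r(J)=Q_wO_r(J)$, then $Q_u=Q_w=1$.
\end{lemma}
\begin{proof}
Suppose not, and put $O=Q_uO_r(J)$ and $P_v=Q_vY_v$. Then $P_u\cap P_w=OJ$,
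and $Q_v$ is the kernel of $O$ on $\Sigma(v)$. We have $|Q_u|=|Q_w|$, and
$Q_u\ne Q_w$ by Lemma~\ref{lem:basic}(1). So $Q_u$ induces on $\Sigma(w)$ a
nontrivial subgroup of $O_r(J)$. Since $Z(J)=1$, the group $Y_u$ does not
centralize $Q_u$. As $Y_u$ is nonabelian simple, it follows that
$C_{P_u}(Q_u)\le Q_u$. The same holds at $w$, and the theorem above applies.

The two parabolic subgroups have the same simple quotient $T$. Hence the group
of rank two has socle $\PSL_3(q)$, $\PSp_4(q)$ or $\mathrm G_2(q)$, and
$T=\PSL_2(q)$ with $q\ge4$. A Cartan subgroup of the socle has order
$(q-1)^2/(3,q-1)$, $(q-1)^2/(2,q-1)$ or $(q-1)^2$, respectively, and this
divides $|OJ:O|=(q-1)/(2,q-1)$. So the amalgam is that of $\PSL_3(4)$. There
every involution of $O$ lies in $Q_u\cup Q_w$, whereas $O_2(J)$ meets both
$Q_u$ and $Q_w$ trivially. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:factor}
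Let $M=RB$ be a nonabelian simple group, where $R,B<M$ and $R\cap B=1$. Let
$p$ be an odd prime. Suppose that
\begin{enumerate}[\rm (i)]
\item $B$ has a subgroup of index $p$ whose order has only prime divisors less
than $p$;
\item $R$ is normal of index $p$ in a subgroup $G$ of $M$ that is generated by
elements of order $p$.
\end{enumerate}
Then $(M,R,p)$ is $(\PSL_2(7),\Z_7,3)$, $(\PSL_2(11),\Z_{11},5)$, or
$(\Alt_{p+1},\Z_2^f,p)$ with $p=2^f-1\ge7$.
\end{lemma}
\begin{proof}
We have $M=GB$, $|G\cap B|=p$ and $|M:B|=|R|>1$. All prime divisors of
$|M:G|=|B|/p$ are less than $p$, so $G$ contains a Sylow subgroup of $M$ for
every prime at least $p$. Let $s$ be the largest prime divisor of $|M|$. Then
$s$ divides $|G|$. Note also that $G$ has no subgroup of index two.

\emph{Case 1: $M=\Alt_n$.} Here $s>n/2$ and $s\ge5$, and $G$ contains an
$s$-cycle and a $p$-cycle. Let $\Omega$ be the $G$-orbit containing the
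support of the $s$-cycle, and put $m=|\Omega|$. Then $\binom nm$ divides
$|M:G|$. If $m<n$, this number has a prime divisor greater than $n-m$, by
Sylvester's theorem \cite{Erdos}. Hence $n-m<p$, and by (ii) $G$ fixes every
point outside $\Omega$. Since $s>m/2$, the group $G$ is primitive on $\Omega$,
and it is not $\Alt_m$. Jordan's theorems \cite[Sections~3.3 and~7.4]{DM} show
that $p\ge5$, that $m\le p+2$, and that $G$ is $(m-p+1)$-transitive.

Thus $R$ is a transitive $p'$-group on $\Omega$, and $m\ne p$. The stabilizer
in $R$ of $m-p$ points is a normal $p'$-subgroup of a transitive group of
degree $p$, so it is trivial. If $m=p+2$, then $R$ is regular or Frobenius.
The $3$-transitive group $G$ then has a regular normal subgroup, which is
impossible in odd degree greater than $3$. So $m=p+1$ and $R$ is regular,
whence $R\cong\Z_2^f$. Finally $p+1=|M:B|\ge n$ gives $n=p+1$.

\emph{Case 2: $M$ is sporadic.} Choose maximal subgroups $A_1\ge G$ and
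$A_2\ge B$. Then $M=A_1A_2$, and $p$ divides $|A_1|$ and $|A_2|$ and exceeds
every prime divisor of $|M:A_1|$. By \cite[Table~6]{LPS90}, either $M$ is a
Mathieu group or $(M,A_1,p)=(\mathrm{HS},\Ma_{22},7)$. In the latter case $77$
divides $|G|$, so $G=\Ma_{22}$, contrary to (ii). In a Mathieu group, a
subgroup of order divisible by $s$ is nonabelian simple or lies in a Frobenius
group $s{:}\frac{s-1}2$. So $|R|=s$, and $(B,p)$ is $(\Ma_{10},5)$ or
$(\Ma_{22},11)$, contrary to (i).

\emph{Case 3: $M=\PSL_2(q)$ is not alternating.} By Dickson's list of
subgroups and (ii), either $G\cong\Alt_4$ or $R$ is unipotent. So
$|M:B|\le q$. By Galois' theorem, $q\in\{7,11\}$, $|R|=q$, and $B$ is $\Sy_4$
or $\Alt_5$. This gives the first two triples.

From now on, $M$ is of Lie type and is not covered by Cases 1 and 3.

\emph{Case 4: $R$ and $B$ are both nonsolvable.} By
\cite[Theorem~1.2]{LWX}, one of them is $\PSU_3(3)$, $\PSU_3(3).2$ or
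$\SL_2(8).3$ in $\Sp_6(2)$; or $\mathrm O_8^-(2)$ in $\Sp_8(2)$; or $\Alt_9$
or $\Sp_6(2)$ in $\Omega_8^+(2)$. This factor has index at most two in its
normalizer, so it is not $R$. It does not satisfy (i), so it is not $B$.

\emph{Case 5: $R$ and $B$ are both solvable.} By \cite{Ka86} (see also
\cite[Proposition~4.1]{LX}), $M$ is $\PSL_3(q)$ with $3\le q\le8$, $\PSU_3(8)$
or $\PSp_4(3)$. Except in $\PSp_4(3)$, a solvable subgroup of order divisible
by $s$ lies in a group $s{:}3$. Then $G=s{:}3$ and $p=3$, but $|M:G|$ is not a
power of $2$. In $\PSp_4(3)$ such a subgroup lies in $2^4{:}\mathrm D_{10}$ or
$5{:}4$. Then $|M:B|=16$, which is less than the minimal degree $27$.

\emph{Case 6: exactly one of $G$ and $B$, say $K$, is nonsolvable.} By
\cite[Theorem~1.1]{LX}, the factorization $M=GB$ appears in Table~1.1 or
Table~1.2 of that paper.

Consider Table~1.2 first. Each group $K$ listed there is perfect or has a
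subgroup of index two, except for $\PSL_2(27){:}3<\PSp_6(3)$ and
$2^{12}{:}\SL_2(64).7<\PSU_4(8)$. If $G$ is the former, then $p=3$ divides
$|M:G|$. If $G$ is the latter, then $p=7$, but $|B|$ divides $3\cdot513$. So
$K=B$, and $p$ is the largest prime divisor of $|K|$. In the rows with
$M\ne\PSL_2(q)$, this prime divides the order of the solvable factor only when
$M=\PSp_4(7)$ and $K\ge\PSL_2(49)$. Then $p^2$ divides $|B|$, contrary to (i).

In Table~1.1, $K$ has a perfect normal subgroup $K_0$, and one of the
following holds.
\begin{enumerate}[\rm (a)]
\item $M=\PSL_n(q)$, $K_0=q^{n-1}{:}\SL_{n-1}(q)$, $|K:K_0|$ divides $q-1$,
and the solvable factor normalizes a Singer cycle, so that its order divides
$n(q^n-1)/(q-1)$.
\item $M=\PSU_{2m}(q)$, $K_0=\mathrm{SU}_{2m-1}(q)$, $|K:K_0|$ divides $q+1$,
and the order of the solvable factor divides $mq^{m^2}(q^{2m}-1)/(q+1)$.
\item $K_0$ is $\PSp_4(q)$, $\PSL_2(q^2)$, $\Omega_{2m}^-(q)$ with $m\ge3$, or
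$\Omega_{2m-1}(q)$ with $m\ge4$, and $|K:K_0|\le2$.
\end{enumerate}
Suppose that $K=G$. Then $p$ divides $|K:K_0|$, so (a) or (b) holds. In (a),
$|M:G|$ is divisible by $(q^n-1)/(q-1)$, which is congruent to $n$ modulo $p$.
In (b), it is divisible by $(q^{2m}-1)/(q+1)$, which is congruent to $(q-1)m$.
Since $p\nmid|M:G|$, in both cases $p\nmid|B|$, a contradiction.

So $K=B$. Every odd prime dividing $|K:K_0|$ divides $|K_0|$. By (i), $K_0$
therefore acts transitively on $p$ points, and its nonabelian composition
factor has degree $p$. The nonabelian simple groups of prime degree are
alternating, linear, $\Ma_{11}$ or $\Ma_{23}$. This leaves (a), and the case
$M=\Sp_4(q)$, $K_0=\PSL_2(q^2)$, $p=q^2+1$. In the latter case $|G|$ divides
$2q^3(q^2-1)$, which is prime to $p$. In (a), $G\cap B$ fixes a point or a
hyperplane, so it meets the Singer cycle trivially and $p$ divides $n$. But
the minimal degree of $\PSL_{n-1}(q)$ exceeds $n$. This final contradiction
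proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

\begin{proposition}\label{prop:two}
Assume Hypothesis~\ref{hyp}. If $H$ contains a doubly transitive nonabelian
simple group $T$ that is not exceptional, then $X=N$.
\end{proposition}
\begin{proof}
For each vertex $v$, let $\widehat T_v$ be the subgroup of $N_v$ with
$\pi_v(\widehat T_v)=T$. Each $L(v)$ contains $T$, so it has type (S) or (P)
in the sense of Lemma~\ref{lem:list}. We first show that $K_u=K_w=1$. In
Claims 1 and 2, $\{x,y\}=\{u,w\}$.

\smallskip
\noindent\textbf{Claim 1.} \emph{If $L(x)$ has type {\rm(S)}, then
$K_y\le K_x$.}

Suppose not. Then $\pi_x(K_y)$ contains $F=\soc(L(x)_i)$. Let $C(y,x)$ be the
smallest subnormal subgroup of $X_{xy}$ whose image under $\pi_x$ contains
$F$. By Lemma~\ref{lem:head}(1), it is one-headed, normal in $X_{xy}$ and
contained in $K_y$. Define $C(y',x')$ in the same way for every arc
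$(y',x')$ in the $X$-orbit of $(y,x)$. These subgroups are conjugate, so they
have the same order. Put $C_j=C(y,y\cdot j)$ and $C=C_i=C(y,x)$. As $X_y$ is
primitive on $\Gamma(y)$, the $C_j$ are all equal or pairwise distinct.

Suppose that they are equal. Then $\widehat T_y$ acts on the simple quotient
$F$ of $C$. This gives a homomorphism $\phi:T\to\Aut(F)$, whose image lies in
$F$ because $\mathrm{Out}(F)$ is solvable. Since $\pi_x$ and $\pi_y$ agree on
$N_{xy}$, the elements $\phi(t)$ and $t$ act alike on $F$ for $t\in T_i$. Thus
$\phi(t)=t$, and $\phi$ extends the action of $T_i$ on $\Delta\setminus\{i\}$.
This contradicts Lemma~\ref{lem:list}(2).

So the $C_j$ are distinct. Let $j\ne i$. Then
$C_j\normal K_y\normal X_{xy}$, so $\pi_x(C_j)$ is trivial or contains $F$.
The latter would give $C\le C_j$ and hence $C=C_j$. Therefore $C_j$ is a
subnormal subgroup of $K_x$. For $y'\in\Gamma(x)$, put
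\[
\mathcal S(y')=\{C(y',x')\mid x'\in\Gamma(y')\setminus\{x\}\}.
\]
We have $\mathcal S(y')^g=\mathcal S(y'^g)$ for $g\in X_x$. Hence every
$D\in\mathcal S(y')$ is subnormal in $K_x$, and so in $X_{xy}$. Moreover
$D\not\le C$, because $|D|=|C|$ and $C\not\le K_x$. By
Lemma~\ref{lem:head}(2), $C$ normalizes $D$. Since $C$ is transitive on
$\Gamma(x)\setminus\{y\}$, the set $\mathcal S(y')$ is the same for all
$y'\ne y$. By primitivity of $X_x$ it is the same for all $y'\in\Gamma(x)$. So
$\widehat T_x$ acts on $\mathcal S(y)=\{C_j\mid j\ne i\}$, and the stabilizer
of $y$ acts as $T_i$ does on $\Delta\setminus\{i\}$. This again contradicts
Lemma~\ref{lem:list}(2).

\smallskip
\noindent\textbf{Claim 2.} \emph{If $L(x)$ has type {\rm(S)}, then
$K_x=K_y=1$.}

By Claim 1 and Lemma~\ref{lem:basic}(1), it suffices to show that
$K_x\le K_y$. If $L(y)$ has type (S), this is Claim 1. Otherwise $T_i$ and
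$\pi_y(K_x)$ are both normal in $L(y)_i$. Suppose that $g\in K_x$ and
$n\in N_{xy}$ have the same image under $\pi_y$. Then
$gn^{-1}\in K_y\le K_x$, so $n\in K_x\cap N=1$. Thus $\pi_y(K_x)$ meets $T_i$
trivially and centralizes it. By Lemma~\ref{lem:list}(1), $\pi_y(K_x)=1$.

\smallskip
\noindent\textbf{Claim 3.} \emph{If $L(u)$ and $L(w)$ have type {\rm(P)}, then
$K_u=K_w=1$.}

Suppose not. Put $E=O_r(T_i)$ and $Q_v=O_r(K_v)$, and let $\widehat E$ be the
subgroup of $N_{uw}$ inducing $E$. For a prime $s\ne r$, the group
$\pi_w(O_s(K_u))$ is normal in $L(w)_i$, and is therefore trivial. Hence
$O_s(K_u)\le O_s(K_w)$. By symmetry these two groups are equal, and by
Lemma~\ref{lem:basic}(1) they are trivial. The same argument applies to the
layers of $K_u$ and $K_w$. So $F^*(K_v)=Q_v$ for $v\in\{u,w\}$. In particular
$Q_u$ and $Q_w$ are not both trivial, so they are distinct. We may assume that
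$Q_w\not\le Q_u$, and then $Q_w\not\le K_u$.

Let $Y=C_{X_u}(K_u/Q_u)\normal X_u$. Since
$[Q_w,K_u]\le Q_w\cap K_u\le Q_u$, we have $Q_w\le Y$. Thus $\pi_u(Y)\ge T$,
that is, $\widehat T_u\le YK_u$. By Lemma~\ref{lem:basic}(2), $T$ is not a
section of $K_u$, so $\widehat T_u\le Y$. It follows that
$Q_u\widehat E\normal K_u\widehat E\normal X_{uw}$, and hence $\widehat E$
lies in $O=O_r(X_{uw})$. For $v\in\{u,w\}$ we have $\pi_v(O)\le E$ and
$O\cap K_v=Q_v$. Therefore
\begin{equation}\label{eq:split}
O=Q_u\rtimes\widehat E=Q_w\rtimes\widehat E .
\end{equation}
If $T$ has rank one, this contradicts Lemma~\ref{lem:rankone}.

So $T=\PSL_n(q)$ with $n\ge3$, $q\ge4$ and $(n,q)\ne(3,4)$. Write the natural
module as $V_1\oplus V_2$, where $\dim V_1=2$ and the projective line
$\lambda$ defined by $V_1$ contains $i$. Choose $z\in\SL_n(q)$ as follows. If
$n\ge4$, it is trivial on $V_1$ and irreducible on $V_2$. If $n=3$, it acts as
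a scalar $a$ with $a^3\ne1$ on $V_1$, and as $a^{-2}$ on $V_2$. We also write
$z$ for the corresponding elements of $T$ and $N_{uw}$. Then $z$ is an
$r'$-element, and $\lambda$ is the only line that it fixes pointwise. The
group $E$ consists of the transvections with centre $i$, and $C_E(z)$ is the
group of $q$ such transvections in $\SL(V_1)$.

Let $\Sigma$ be the component containing $\{u,w\}$ of the subgraph formed by
the edges with colours in $\lambda$. The element $z$ fixes every vertex of
$\Sigma$. For $v\in\{u,w\}$, put $Q_v^*=C_{Q_v}(z)$, and let
$Y_v\le\widehat T_v$ correspond to $\SL(V_1)$. Then $Y_v$ normalizes $Q_v^*$,
preserves $\Sigma$ and induces $\PSL_2(q)$ on it. Let $g\in Q_v^*$. If a
vertex $x$ and its image $x^g$ lie in $\Sigma$, then $\sigma(g,x)$ is a
collineation commuting with $z$, so it preserves $\lambda$. By induction on
the distance from $v$, the element $g$ preserves $\Sigma$.

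Taking centralizers of $z$ in \eqref{eq:split} gives
$Q_u^*C_{\widehat E}(z)=Q_w^*C_{\widehat E}(z)$. So Lemma~\ref{lem:rankone}
applies to the groups induced on $\Sigma$, and $Q_w^*$ acts trivially on
$\Sigma$. On the other hand, $T_i$ is irreducible on $E$, so $\pi_u(Q_w)=E$.
By coprime action $\pi_u(Q_w^*)=C_E(z)$, which is nontrivial on $\lambda$.
This contradiction proves Claim 3.

\smallskip
Now $\pi_u$ and $\pi_w$ are injective, and
$\theta=\pi_w\circ\pi_u^{-1}$ is an isomorphism $L(u)_i\to L(w)_i$ that is the
identity on $T_i$. If $T\normal L(u)$, then $a$ and $\theta(a)$ act alike on
$T_i$ for each $a\in L(u)_i$, so $\theta(a)=a$ by Lemma~\ref{lem:list}(1).
Otherwise Lemma~\ref{lem:list}(4) shows that $\theta^{-1}$ is conjugation by a
permutation of $\Delta\setminus\{i\}$. This permutation centralizes $T_i$, so
it is trivial. In either case Lemma~\ref{lem:criterion} gives $X=N$.
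\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $T$ be non-exceptional, put $A=\Aut(\Gamma)$, and apply
Lemma~\ref{lem:reduction} and Proposition~\ref{prop:two}. If $\Gamma$ is not
bipartite, then $R\normal A$. If it is bipartite, then $R^+\normal A^+$. Every
$A$-conjugate of $R^+$ is then normal in $A^+$ and regular on both parts, so
it equals $R^+$ by Lemmas~\ref{lem:unique} and~\ref{lem:rigid}. Hence
$A=N_A(R^+)=N_A(R)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:prime}}\label{sec:prime}

By Burnside's theorem, a transitive group of prime degree $p$ is either
solvable with socle $\Z_p$, or almost simple with doubly transitive socle.

\begin{proposition}\label{prop:prime}
Assume Hypothesis~\ref{hyp} with $d=p$ prime and $X\ne N$. Then one of
{\rm(1)--(3)} of Theorem~\ref{thm:prime} holds, with $R^+=R$ in case
{\rm(3)}.
\end{proposition}
\begin{proof}
We may assume that $N$ is maximal in $X$. Let $C$ be the core of $R$ in $X$.
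Since $C<R$, Lemma~\ref{lem:basic}(3) allows us to replace $(\Gamma,R,X)$ by
$(\Gamma_C,R/C,X/C)$, without changing $H$. So we assume that $C=1$. We also
assume that (1) fails, and put $T=\soc(H)$.

By Lemma~\ref{lem:basic}(2), $p^2$ does not divide $|X:R|=|X_u|$. As $p$
divides $|N:R|$, it does not divide $|X:N|$. We also note that
\begin{itemize}
\item[($\ast$)] if $R<Y\le X$ and $N$ normalizes $Y$, then $p$ divides
$|Y:R|$.
\end{itemize}
Indeed, $|Y:R|=|Y_u|=|Y_w|$, and for $v\in\{u,w\}$ the group $Y_v$ is trivial
or transitive on $\Gamma(v)$. If it is trivial at both vertices, then
$Y_u=Y_w=1$ by Lemma~\ref{lem:basic}(1).

\smallskip
\emph{Case 1: $N$ contains a minimal normal subgroup $M$ of $X$.} Then $MR/R$
is a nontrivial characteristically simple normal subgroup of $H$, so it equals
$T$. Hence $M\cong T^k$ and $M\cap R\cong T^{k-1}$ for some $k$.

Suppose that $k=1$, so that $R\times M\le D=C_X(M)M$. We find $Y\normal X$
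with $R\le Y$ and $Y\cap M=1$. If $T$ is nonabelian, take $Y=C_X(M)$. If
$T=\Z_p$, then $M\le Z(D)$ and $p\nmid|D:RM|$. By Gasch\"utz's theorem
\cite[(10.4)]{Asch}, $M$ is a direct factor of $D$. We may then take
$Y=O^p(D)$, because $R=O^p(R)$ when (1) fails. In both cases $Y\ne R$, so
($\ast$) shows that $p^2$ divides $|Y:R||M|=|YM:R|$. This is a contradiction.

Thus $k\ge2$, and $T$ is nonabelian because (1) fails. Write
$M=F_1\times\cdots\times F_k$ with $M\cap R=F_2\times\cdots\times F_k$. Then
$N$ normalizes $F_1$, and $N=N_X(F_1)$ by maximality. Suppose that $R$ lies in
the kernel $K$ of the action of $X$ on $\{F_1,\ldots,F_k\}$. Then
$RM\le K\le N$, so $K$ is edge-transitive with nonsolvable local action. All
$X$-conjugates of $R$ are normal in $K$. By Lemmas~\ref{lem:unique}
and~\ref{lem:rigid} they are equal, contrary to $X\ne N$. So $R$ has an orbit
of length $j\ge2$ on $\{F_2,\ldots,F_k\}$, and hence a minimal normal subgroup
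$T^j$. By Proposition~\ref{prop:two}, $T$ is exceptional of prime degree. Thus
(2) holds.

\smallskip
\emph{Case 2: $N$ is core-free in $X$.} Let $M$ be a minimal normal subgroup
of $X$. Then $X=MN$, so $p\nmid|M:M\cap N|$. By ($\ast$) applied to $RM$, the
prime $p$ divides $|M:M\cap R|$. Hence $M\cap N$ contains a Sylow $p$-subgroup
of $M$, and this subgroup is not contained in $R$. In particular, $M$ is not
regular in the primitive action of $X$ on the cosets of $N$. So $C_X(M)=1$,
and $M=F_1\times\cdots\times F_k$, where the $F_j$ are nonabelian simple and
are permuted transitively by $N$. It follows that the image in $H$ of each
$N_j=N\cap F_j$ contains a $p$-cycle.

Suppose that $k\ge2$. These images commute, and a $p$-cycle generates its own
centralizer in $\Sy_p$. So they all equal one normal subgroup of order $p$,
and $H$ is solvable. The subnormal subgroup $R\cap N_1N_2$ of $R$ then has the
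normal subgroup $(R\cap N_1)(R\cap N_2)$ of index $p$. This gives (1), a
contradiction.

So $M$ is simple and $X/M$ is solvable. Let $G^*$ be the preimage of $T$ in
$N$. It is edge-transitive, so it is generated by two vertex stabilizers, each
isomorphic to $T$. Since $(N\cap M)R/R$ contains $T$, we have
$G^*/(G^*\cap M)\cong R/(R\cap M)$. If this solvable group were nontrivial,
then $T=\Z_p$ and $R$ would have a quotient of order $p$. Hence $G^*\le M$.

Let $G/R$ be a subgroup of order $p$ in $G^*/R$. Then $G$ is edge-transitive,
and is generated by $G_u$ and $G_w$, which have order $p$. By
Lemma~\ref{lem:basic}(2), Lemma~\ref{lem:factor} applies with $B=M_u$. If
$M=\Alt_{p+1}$, then the parts of $\Gamma$ have size $p+1$, so
$\Gamma\cong K_{p+1}\times K_2$. Otherwise $M$ is doubly transitive on each
part, and $\Gamma$ is the incidence graph of a $2$-$(7,3,1)$ or
$2$-$(11,5,2)$ design. Both designs are unique, so (3) holds.
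\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
An edge-transitive group of a connected regular graph of odd valency is
locally transitive. So $H$ is primitive, and Lemma~\ref{lem:reduction}
applies. Put $A=\Aut(\Gamma)$.

If $\Gamma$ is not bipartite, apply Proposition~\ref{prop:prime} to
$(\Gamma\times K_2,R,A)$. Only its case (3) needs comment. As $R$ is generated
by involutions, we have $R/C\cong\Z_2^f$. Since $C$ is normal in $A$ and is
intransitive, no edge of $\Gamma$ lies within a $C$-orbit. So $\Gamma$ covers
$\Gamma_C\cong K_{p+1}$.

Let $\Gamma$ be bipartite, so that $R^+$ is not normal in $A$. If $R^+$ is not
normal in $A^+$, apply Proposition~\ref{prop:prime} to $(\Gamma,R^+,A^+)$.
Each of its conclusions passes from $R^+$ to $R$. Otherwise $R^+$ has an
$A$-conjugate $R'\ne R^+$ that is normal in $A^+$. By Lemmas~\ref{lem:unique}
and~\ref{lem:rigid}, $H$ is solvable. The nontrivial normal subgroup
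$R'R^+/R^+$ of $H$ has a composition factor of order $p$, and therefore so
does $R'\cong R^+$. Thus (1) holds.
\end{proof}

\section{Consequences}\label{sec:consequences}

\begin{lemma}\label{lem:char}
Let $\Gamma$ be a connected edge-transitive normal Cayley or bi-Cayley graph
of odd prime valency $p$ over a perfect group $R$. Then $R$ is characteristic
in $\Aut(\Gamma)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:reduction} gives a triple satisfying Hypothesis~\ref{hyp}, in
which $X=N$ has index at most two in $\Aut(\Gamma)$. Let $R'$ be the image of
$R$ under an automorphism of $\Aut(\Gamma)$. Since $R'$ is perfect,
$R'\normal X$. If $H$ is solvable, then $R'\le R$, and we are done.

Let $H$ be nonsolvable. If $R'\cap X_u\ne1$, then $R'$ contains $\soc(X_u)$,
so it meets $X_{uw}$ nontrivially and also contains $\soc(X_w)$. Then $R'$ is
edge-transitive and $|R'|\ge p|R|$, which is absurd. The same applies at $w$.
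So $R'$ is regular on both parts, and $R'=R$ by Lemmas~\ref{lem:unique}
and~\ref{lem:rigid}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In (1), $\Gamma$ is not a cycle, so $p$ is odd. All chief factors of $R$ are
nonabelian simple, which excludes each case of Theorem~\ref{thm:prime}. Now
apply Lemma~\ref{lem:char}. In (2), the assumption $p\nmid|R|$ excludes the
first two cases of the theorem, and the assumption on $p$ excludes the third.
\end{proof}

For $S\subseteq R$, the graph $\BCay(R,S)$ has vertex set $R\times\{+,-\}$,
with $(x,+)$ joined to $(sx,-)$ for $s\in S$. A regular graph is
\emph{semisymmetric} if it is edge-transitive but not vertex-transitive. The
criterion of \cite[Corollary~6.1]{LW} now extends beyond simple groups.

\begin{corollary}
Let $\Gamma=\BCay(R,S)$ satisfy the hypotheses of Theorem~\ref{thm:two} with
$T$ not exceptional, or those of either part of Corollary~\ref{cor:main}. Then
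$\Gamma$ is semisymmetric if and only if $S^{-1}\ne xS^\alpha$ for all
$x\in R$ and $\alpha\in\Aut(R)$.
\end{corollary}
\begin{proof}
The group $\Aut(\Gamma)$ normalizes $R$. By \cite[Lemma~5.2]{LW}, it
interchanges the parts if and only if $hS^\alpha=S^{-1}g$ for some $g,h\in R$
and $\alpha\in\Aut(R)$. Composing $\alpha$ with an inner automorphism, we may
take $g=1$.
\end{proof}

\section{Examples of non-normal graphs}\label{sec:examples}

The examples come from the usual correspondence between amalgams and
arc-transitive graphs; see \cite{Serre} for the facts used about amalgams.

\begin{lemma}\label{lem:construct}
Let $Y_0$ be a subgroup of index $d\ge3$ in a finite group $Y$, and let
$\tau\in\Aut(Y_0)$ with $\tau^2=1$. Suppose that no nontrivial
$\tau$-invariant subgroup of $Y_0$ is normal in $Y$. Let $J\le Y$ act
faithfully and transitively on the cosets of $Y_0$, and suppose that $\tau$
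centralizes $J_0=J\cap Y_0$. Then there is a connected graph $\Cay(R,S)$ of
valency $d$ such that $\Aut(R,S)$ contains the permutation group $J$, and $R$
lies in an arc-transitive group with vertex stabilizer $Y$. If $\tau\ne1$,
this graph is not normal.
\end{lemma}
\begin{proof}
Let $t$ be an involution acting on $Y_0$ as $\tau$. The group
$\widetilde X=Y*_{Y_0}(Y_0\rtimes\langle t\rangle)$ acts faithfully and
arc-transitively on the $d$-regular tree, with vertex stabilizer $Y$. Its
subgroup
$\widetilde N=\langle J,t\rangle\cong J*_{J_0}(J_0\times\langle t\rangle)$ is
arc-transitive with vertex stabilizer $J$. The kernel $\widetilde R$ of the
retraction $\widetilde N\to J$ with $t\mapsto1$ is regular on vertices, and
has finite index in $\widetilde X$.

Since $\widetilde X$ is residually finite, it has a normal subgroup
$C\le\widetilde R$ of finite index in which no nontrivial element moves a
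vertex a distance at most two. The quotient of the tree by $C$ is the required
Cayley graph over $R=\widetilde R/C$. If it is normal, then
$\widetilde R\normal\widetilde X$. Hence
$[Y_0,t]\le\widetilde R\cap Y_0=1$, and $\tau=1$.
\end{proof}

\begin{example}
Let $J$ be $\PSL_n(2)$ with $n\ge3$, or $\Alt_7<\PSL_4(2)$, acting on the set
$\Delta$ of nonzero vectors. The involution $j\mapsto i+j$ of
$\Delta\setminus\{i\}$ centralizes $J_i$. Take $Y=\Sym(\Delta)$ and $Y_0=Y_i$,
and let $\tau$ be conjugation by this involution. We obtain a non-normal
Cayley graph with $J\le\Aut(R,S)$.
\end{example}

\begin{example}
Let $J$ be transitive on $\Delta$, and suppose that the action of $J_i$ on
$\Delta'=\Delta\setminus\{i\}$ extends to $\psi:J\to\Sym(\Delta')$. Take
\[
Y=\Sym(\Delta)\times\Sym(\Delta'),\qquad
Y_0=\Sym(\Delta')\times\Sym(\Delta'),
\]
let $\tau$ interchange the factors of $Y_0$, and embed $J$ by
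$h\mapsto(h,\psi(h))$. Again we obtain a non-normal Cayley graph with
$J\le\Aut(R,S)$.

Such a map $\psi$ exists whenever $J$ has a regular normal subgroup, and so
for every affine doubly transitive group. It exists for $\PSL_2(q)$ of degree
$q+1$ when $q=5,7,11$, through the action on the cosets of $\Alt_4$, $\Sy_4$
or $\Alt_5$. It also exists for $\mathrm{P\Gamma L}_2(8)$ of degree $28$,
through the action on the $27$ cosets of $2^3{:}7$. In these four cases $J_i$
is transitive on the cosets, and its point stabilizers in the two actions are
Hall subgroups of the same order in a solvable group, hence conjugate. This
completes the examples promised after Theorem~\ref{thm:two}.
\end{example}

\begin{example}
Let $X$ be any arc-transitive group of a connected graph of odd prime valency
$p$, containing an involution $t$ that reverses an edge $\{u,w\}$. Take
$Y=X_u$ and $Y_0=X_{uw}$, let $\tau$ be induced by $t$, and let $J$ be a Sylow
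$p$-subgroup of $Y$. Then $J_0=1$, so Lemma~\ref{lem:construct} applies. Thus
every such stabilizer $X_u$ occurs in an arc-transitive group of a normal
edge-transitive Cayley graph. Some condition on $R$ is therefore unavoidable
in Theorem~\ref{thm:prime}.

The bi-Cayley graph $K_{p,p}$ over $\Z_p$ satisfies only (1) of that theorem.
The graphs listed in (3), taken over $\Z_7$, $\Z_{11}$ and $\Z_2^f$, are
normal edge-transitive and non-normal, and satisfy only (3).
\end{example}

\begin{example}
Finally we give a graph that satisfies only (2). The group
$\Sy_8\cong\Aut(\PSL_4(2))$ is arc-transitive on the point--plane incidence
graph $\Sigma$ of $\mathrm{PG}(3,2)$, which has valency $7$. Its vertex
stabilizer is $Y=2^3{:}\PSL_3(2)$. The subgroup $\Sy_7$ is also
arc-transitive, with vertex stabilizer $J=\PSL_3(2)$ and arc stabilizer
$J_0=\Sy_4$. As $\Sy_4$ is a complete group, the edge stabilizer in $\Sy_7$ is
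$J_0\times\langle t\rangle$ for an involution $t$. Let $Y_0$ be the arc
stabilizer in $\Sy_8$, and let $\tau$ be induced by $t$. Then $\tau\ne1$,
since $Y_0$ contains the normal subgroup $2^3$ of $Y$.

In the notation of the proof of Lemma~\ref{lem:construct}, $\widetilde X$ maps
onto $\Sy_8$, and $\widetilde N$ is the preimage of $\Sy_7$. The kernel
$\widetilde K$ of this map is the covering group of $\Sigma$, and it contains
the core of $\widetilde R$ in $\widetilde X$. So we may take $C$ to be this
core. The image of $\widetilde K$ in $\widetilde N/\widetilde R\cong J$ is
normal, and $C$ is the intersection of the conjugates of
$\widetilde K\cap\widetilde R$. Hence $\widetilde K/C$ is a direct power of
$\PSL_3(2)$. It follows that $R$ has at most one abelian composition factor,
and that any such factor has order two. Thus (1) and (3) of
Theorem~\ref{thm:prime} fail for this non-normal graph, and (2) holds.
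\end{example}

\begin{thebibliography}{99}
\bibitem{Asch} M. Aschbacher, \emph{Finite Group Theory}, 2nd ed., Cambridge
University Press, 2000.
\bibitem{vB} J. van Bon, Thompson--Wielandt-like theorems revisited,
\emph{Bull. London Math. Soc.} 35 (2003), 30--36.
\bibitem{BM} M. Burger and S. Mozes, Groups acting on trees: from local to
global structure, \emph{Publ. Math. IH\'ES} 92 (2000), 113--150.
\bibitem{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A.
Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.
\bibitem{CP} B.P. Corr and C.E. Praeger, Normal edge-transitive Cayley graphs
of Frobenius groups, arXiv:1401.1883.
\bibitem{DS} A. Delgado and B. Stellmacher, Weak $(B,N)$-pairs of rank 2, in
\emph{Groups and Graphs: New Results and Methods}, Birkh\"auser, 1985.
\bibitem{DLY} F. Deng, J.J. Li and H. Yu, Prime-valent symmetric Cayley graphs
of characteristically simple groups, arXiv:2609.27582.
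\bibitem{DM} J.D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer,
1996.
\bibitem{Erdos} P. Erd\H os, A theorem of Sylvester and Schur, \emph{J. London
Math. Soc.} 9 (1934), 282--288.
\bibitem{GLP} M. Giudici, C.H. Li and C.E. Praeger, Analysing finite locally
$s$-arc transitive graphs, \emph{Trans. Amer. Math. Soc.} 356 (2004),
291--317.
\bibitem{Ka86} L.S. Kazarin, Groups which are the product of two solvable
subgroups, \emph{Comm. Algebra} 14 (1986), 1001--1066.
\bibitem{Ka90} L.S. Kazarin, Burnside's $p^\alpha$-lemma, \emph{Math. Notes}
48 (1990), 749--751.
\bibitem{Li} C.H. Li, On automorphism groups of quasiprimitive 2-arc
transitive graphs, \emph{J. Algebraic Combin.} 28 (2008), 261--270.
\bibitem{LWX} C.H. Li, L. Wang and B. Xia, The exact factorizations of almost
simple groups, \emph{J. London Math. Soc.} 108 (2023); arXiv:2012.09551.
\bibitem{LX} C.H. Li and B. Xia, Factorizations of almost simple groups with a
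solvable factor, and Cayley graphs of solvable groups, \emph{Mem. Amer. Math.
Soc.} 279 (2022), no.~1375; arXiv:1408.0350.
\bibitem{LPS87} M.W. Liebeck, C.E. Praeger and J. Saxl, A classification of
the maximal subgroups of the finite alternating and symmetric groups,
\emph{J. Algebra} 111 (1987), 365--383.
\bibitem{LPS90} M.W. Liebeck, C.E. Praeger and J. Saxl, The maximal
factorizations of the finite simple groups and their automorphism groups,
\emph{Mem. Amer. Math. Soc.} 86 (1990), no.~432.
\bibitem{LW} Z.P. Lu and H.Z. Wang, Normal edge-transitive bi-Cayley graphs of
prime valency over nonabelian simple groups, arXiv:2611.31759.
\bibitem{Praeger} C.E. Praeger, Finite normal edge-transitive Cayley graphs,
\emph{Bull. Austral. Math. Soc.} 60 (1999), 207--220.
\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.
\bibitem{Wielandt} H. Wielandt, Eine Verallgemeinerung der invarianten
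Untergruppen, \emph{Math. Z.} 45 (1939), 209--244.
\bibitem{ZFYZ} X. Zhang, Y.-Q. Feng, F.-G. Yin and J.-X. Zhou, Normal
edge-transitive Cayley graphs on non-abelian simple groups, as cited in
\cite{LW}.
\end{thebibliography}

\end{document}
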